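\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{Spectral atoms of unimodular random trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salez's theorem on the spectral atoms of a unimodular random tree: the vertices that carry an eigenvalue $\lambda$ form finite $\lambda$-prime trees, and the spectral mass at $\lambda$ is the density of these trees minus the density of their boundary. The argument rests on one elementary identity, which describes the effect of cutting an eigenfunction along an edge. It involves no resolvent, no recursion and no finite approximation, and it requires no assumption on the degrees. We also give a direct proof, with a better constant, of Salez's bound on the atoms in terms of anchored expansion.
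\end{abstract}

\section{Introduction}

\subsection{Motivations}

When a sequence of finite graphs converges in the local weak sense, its empirical eigenvalue distributions converge to a measure that is determined by the limit; see the surveys \cite{Bor,Tour}. For many models of sparse random graphs the limit is a unimodular random tree, and one would like to read the atoms of the limiting measure from the geometry of that tree.

For a finite tree, the multiplicity of an eigenvalue is the number of connected components of the support of its eigenspace, minus the size of the boundary of that support; see Nylen \cite{Nylen}. Aomoto \cite{Aomoto} found a formula of this type for periodic operators on universal covering trees. Salez \cite{Salez} established one for every unimodular random tree, and used it to answer a question of Bordenave, Sen and Vir\'ag \cite{BSV} on Galton--Watson trees. His proof follows three boundary statistics of a spectral measure through the resolvent recursion. A four-case analysis leads to seven relations between them, which are combined with mass transport and with a theorem of Aldous and Lyons \cite{AL} on the mean degree of infinite unimodular graphs.

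Avni, Breuer and Simon \cite[Problem 8.2]{ABS} asked for a transparent proof of Aomoto's formula. Banks, Garza-Vargas and Mukherjee \cite{BGM} gave a proof based on eigenvectors and on a reduction to an auxiliary bipartite graph. Another approach, for isolated eigenvalues, comes from a product formula for Green's functions \cite{BBGSS}. Both concern the periodic case. In a different direction, Bencs and M\'esz\'aros \cite{BM} extended results of \cite{Salez} to the matching measure of unimodular graphs with bounded degrees.

The purpose of this note is to derive Salez's theorem, in full generality, from a few lines of linear algebra.

\subsection{Unimodular networks and their spectral measures}

\paragraph{Unimodular networks.}
All graphs are locally finite. The law $\cL$ of a random connected rooted graph $(G,o)$ is a \emph{unimodular network} if it obeys the \emph{Mass Transport Principle}
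\[
\EE\Big[\sum_{x}m(G,o,x)\Big]=\EE\Big[\sum_{x}m(G,x,o)\Big]
\]
for every Borel function $m\ge0$ of isomorphism classes of doubly rooted graphs. We call $m(G,x,y)$ the mass sent by $x$ to $y$. For a set $U$ of vertices, $\partial U$ is the set of vertices outside $U$ with a neighbor in $U$, and $\deg_U(x)$ counts the neighbors of $x$ in $U$. We write $\partial x$ for $\partial\{x\}$.

\paragraph{Spectral measures.}
The adjacency operator of $G=(V,E)$ acts on all functions on $V$ by $Af(x)=\sum_{y\in\partial x}f(y)$. Its restriction to finitely supported functions has as its adjoint the operator $A$ with domain $\{f\in\ell^2(V):Af\in\ell^2(V)\}$. We call $G$ \emph{self-adjoint} if the latter operator is self-adjoint, that is, if the restriction is essentially self-adjoint. In that case, $\mu_{(G,x)}$ denotes the spectral measure of $A$ at the vector $e_x=\one_{\{x\}}$. Under any unimodular network, $G$ is almost surely self-adjoint \cite[Proposition 2.2]{Bor}, so one can define
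\[
\mu_\cL:=\EE\big[\mu_{(G,o)}\big].
\]
This fact and the spectral theorem are needed to state the results, and they are the only external inputs to the proofs.

\subsection{Main results}

Fix $\lambda\in\R$. The \emph{$\lambda$-support} of a self-adjoint graph is
\[
S:=\{x\in V:\alpha_x>0\},\qquad\text{where}\qquad \alpha_x:=\mu_{(G,x)}(\{\lambda\}).
\]
A \emph{component} will always mean a connected component of the subgraph induced by $S$. A finite tree is \emph{$\lambda$-prime} if it has $\lambda$ as an eigenvalue and loses this eigenvalue whenever one vertex is deleted.

\begin{theorem}[{Salez \cite[Theorem 2]{Salez}}]\label{th:main}
For any unimodular network $\cL$ concentrated on trees and any $\lambda\in\R$, all components are almost surely finite $\lambda$-prime trees, and
\begin{equation}\label{eq:main}
\mu_\cL(\{\lambda\})=\PP(o\in S)-\frac12\,\EE\big[\deg_S(o)\one_{(o\in S)}\big]-\PP(o\in\partial S).
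\end{equation}
\end{theorem}

Here is the idea. On each component, all eigenfunctions are multiples of a single square-summable function, and unimodularity then forces the component to be finite. Each component thus offers one degree of freedom, and each boundary vertex $y$ imposes one linear constraint. These constraints are independent, because cutting an eigenfunction at $y$ solves the equation $(A-\lambda)w=e_y$. The solution of minimal norm turns out to be a probability vector on the neighbors of $y$. It is the mass transport that turns this count into \eqref{eq:main}.

The device of cutting an eigenfunction and testing it against another one is not new. It is used in \cite[Section 4]{BGM} to extend to infinite trees Fiedler's theorem \cite{Fiedler} that an eigenvalue with a nowhere-vanishing eigenfunction is simple. Lemmas \ref{lm:cut} and \ref{lm:comp} below are versions of that argument. Summability over a component also plays a role in \cite{BM}, and the plan of sharing a unit mass among the neighbors of each boundary vertex comes from \cite{Salez}. Our contribution lies in Lemmas \ref{lm:boundary} and \ref{lm:balance}, which replace the resolvent analysis.

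The main application in \cite{Salez} can be shortened as well. Let $\tau(\lambda)$ be the least number of vertices of a finite tree with eigenvalue $\lambda$. The \emph{anchored isoperimetric constant} of an infinite rooted graph is
\[
\mathfrak i^\star(G,o):=\lim_{n\to\infty}\inf\Big\{\frac{|\partial U|}{|U|}: U\ni o\text{ connected},\ n\le|U|<\infty\Big\}.
\]

\begin{theorem}\label{th:anchored}
Let $\cL$ be a unimodular network concentrated on trees with degrees in $\{2,\dots,\Delta\}$ and with $\mathfrak i^\star\ge\iota$, for some constants $\Delta<\infty$ and $\iota>0$. Then every atom $\lambda$ of $\mu_\cL$ satisfies $\tau(\lambda)\le\Delta(\Delta-2)/\iota$. In particular, there are finitely many atoms.
\end{theorem}

This is \cite[Theorem 6]{Salez}, where the bound is $3\Delta^2/\iota$. Theorem \ref{th:main} is proved in Sections \ref{sec:det} and \ref{sec:main}, and Theorem \ref{th:anchored} is deduced from it in Section \ref{sec:anchored}.

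\section{Eigenfunctions of self-adjoint trees}\label{sec:det}

Throughout this section, $T=(V,E)$ is a fixed self-adjoint tree and $H:=A-\lambda$. Since $H$ has real coefficients, we may work with real functions. Let $P$ be the orthogonal projection of $\ell^2=\ell^2(V)$ onto the eigenspace
\[
\cE:=\{f\in\ell^2:Hf=0\}.
\]
By the spectral theorem, $\alpha_x=(Pe_x)(x)=\|Pe_x\|^2$. Hence $x\in S$ if and only if $f(x)\ne0$ for some $f\in\cE$.

\subsection{Cutting along an edge}

Removing an edge $\{x,y\}$ splits $T$ into two trees. Let $T_{x\to y}$ be the one containing $x$, and let $f^{x\to y}$ be the function equal to $f$ on $T_{x\to y}$ and to $0$ elsewhere.

\begin{lemma}\label{lm:cut}
If $f\in\ell^2$ and $Hf$ vanishes on $T_{x\to y}$, then
\begin{equation}\label{eq:cut}
Hf^{x\to y}=f(x)e_y-f(y)e_x.
\end{equation}
Consequently, for every $g\in\cE$,
\begin{equation}\label{eq:wronski}
f(x)g(y)=f(y)g(x).
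\end{equation}
\end{lemma}

\begin{proof}
The only edge leaving $T_{x\to y}$ is $\{x,y\}$. So $Hf^{x\to y}$ equals $Hf(x)-f(y)=-f(y)$ at $x$, equals $f(x)$ at $y$, and vanishes elsewhere. In particular $f^{x\to y}$ lies in the domain of the self-adjoint operator $H$. Therefore $\langle Hf^{x\to y},g\rangle=\langle f^{x\to y},Hg\rangle=0$, which is \eqref{eq:wronski}.
\end{proof}

\subsection{Structure of the components}

\begin{lemma}\label{lm:comp}
For each component $C$, there is a unit vector $\phi_C\in\ell^2$ with support exactly $C$ such that $H\phi_C=0$ on $C$ and every $f\in\cE$ is a multiple of $\phi_C$ on $C$. If $C$ is finite, then it is $\lambda$-prime.
\end{lemma}

\begin{proof}
Suppose that $f\in\cE$ vanishes at some $x\in C$. Using \eqref{eq:wronski} with a function $g\in\cE$ such that $g(x)\neq0$, we see that $f$ vanishes on $\partial x$. By connectedness, $f$ vanishes on $C$.

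Now fix $o\in C$ and $g\in\cE$ with $g(o)=1$. By what we just showed, $g$ has no zero in $C$, and $f-f(o)g$ vanishes on $C$ for every $f\in\cE$. Set $\phi_C:=g\one_C/\|g\one_C\|$. Since $\partial C$ lies outside $S$, we have $g=0$ on $\partial C$, and so $H\phi_C=0$ on $C$.

If $C$ is finite, this shows that $\lambda$ is an eigenvalue of $C$. Let $v\in C$, and let $f$ solve the eigenvalue equation of $C\setminus\{v\}$. Put $f(v)=0$. Apply \eqref{eq:wronski} in the finite tree $C$ to $f$ and $\phi_C$, along each edge $\{x,y\}$, with $y$ the endpoint closer to $v$. It shows that $f/\phi_C$ is constant on $C$. Since $f(v)=0$, we get $f=0$.
\end{proof}

\subsection{The role of the boundary}

Note that $H$ is injective on $\cE^\perp$.

\begin{lemma}\label{lm:boundary}
For each $y\in\partial S$, there is a unique $w_y\in\cE^\perp$ with $Hw_y=e_y$. It is a multiple of $\phi_C$ on every component $C$, and the numbers $(w_y(x):x\in\partial y\cap S)$ are non-negative and sum to $1$.
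\end{lemma}

\begin{proof}
Choose $z\in\partial y\cap S$ and $f\in\cE$ with $f(z)=1$, and let $h:=f^{z\to y}$. Since $f(y)=0$, \eqref{eq:cut} reads $Hh=e_y$. Thus $w_y:=h-Ph$ is the required solution. As $y\notin S$, the cut splits no component. So $h$, like $Ph$, vanishes outside $S$ and is a multiple of $\phi_C$ on every component $C$. The same then holds for $w_y$, and the equation $Hw_y(y)=1$ becomes $\sum_{x\in\partial y\cap S}w_y(x)=1$.

Finally, let $x\in\partial y$. Applying \eqref{eq:cut} to $w_y$ gives $Hw_y^{x\to y}=w_y(x)e_y$. Hence $w_y^{x\to y}-w_y(x)\,w_y$ belongs to $\cE$, and is therefore orthogonal to $w_y$. This means that
\[
w_y(x)\,\|w_y\|^2=\|w_y^{x\to y}\|^2\ge0.\qedhere
\]
\end{proof}

We regard $w_y(x)$ as a mass sent by $y\in\partial S$ to its neighbor $x\in S$. The total mass received by $x\in S$ is
\[
r_x:=\sum_{y\in\partial x\setminus S}w_y(x).
\]

\begin{lemma}\label{lm:balance}
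Every finite component $C$ satisfies $\sum_{x\in C}(\alpha_x+r_x)=1$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_C$. Since $\phi$ is supported on $C$ and $H\phi=0$ on $C$,
\[
H\phi=\sum_{x\in C}\phi(x)\sum_{y\in\partial x\setminus S}e_y.
\]
Replacing each $e_y$ by $w_y$ in this finite sum gives the unique vector of $\cE^\perp$ with image $H\phi$, namely $\phi-P\phi$. Adding $P\phi=\sum_{x\in C}\phi(x)Pe_x$, we obtain
\[
\phi=\sum_{x\in C}\phi(x)\,u_x,\qquad\text{where}\qquad u_x:=Pe_x+\sum_{y\in\partial x\setminus S}w_y.
\]
By Lemmas \ref{lm:comp} and \ref{lm:boundary}, $u_x$ is a multiple of $\phi$ on $C$, and the coefficient must be $\langle u_x,\phi\rangle$. Hence
\[
1=\langle\phi,\phi\rangle=\sum_{x\in C}\phi(x)\langle u_x,\phi\rangle=\sum_{x\in C}u_x(x)=\sum_{x\in C}(\alpha_x+r_x).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

From now on $(T,o)$ has law $\cL$, and $C(x)$ is the component of $x\in S$. The quantities $\alpha_x$, $\phi_C(x)^2$ and $w_y(x)$ involve no arbitrary choice, so they can be used in mass transports.\footnote{They are also Borel. Since $\langle f,He_v\rangle=Hf(v)$, the vectors $He_v$ span a dense subspace of $\cE^\perp$. So $e_x-Pe_x$ and $w_y$ are the limits of their projections onto the span of $\{He_v:\mathrm{dist}(o,v)\le n\}$. As $\langle w_y,He_v\rangle=\one_{(v=y)}$, these projections are determined by the ball of radius $n+1$ around $o$. Finally, $\pm\phi_{C(x)}$ is the normalized restriction of $Pe_x$ to $C(x)$.}

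\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}

\paragraph{Finiteness and primality.}
Let each $x\in S$ send mass $\phi_{C(x)}(z)^2$ to each $z\in C(x)$. The root sends at most $1$ in total, so it receives an almost surely finite mass. On $\{o\in S\}$, it receives $|C(o)|\,\phi_{C(o)}(o)^2$, and $\phi_{C(o)}(o)\ne0$. Thus the root almost surely lies in no infinite component. The same then holds for all vertices: if each vertex of an infinite component sends mass $1$ to every vertex, the root almost surely sends nothing, hence receives nothing. By Lemma \ref{lm:comp}, all components are $\lambda$-prime.

\paragraph{The formula \eqref{eq:main}.}
Let $F(x)=F(T,x)\ge0$ be Borel. If each $x\in S$ spreads the mass $F(x)$ uniformly over $C(x)$, the Mass Transport Principle gives
\begin{equation}\label{eq:average}
\EE\big[F(o)\one_{(o\in S)}\big]=\EE\Big[\frac{\one_{(o\in S)}}{|C(o)|}\sum_{x\in C(o)}F(x)\Big].
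\end{equation}
Take $F(x)=\alpha_x+r_x+\frac12\deg_S(x)$. A component $C$ has $|C|-1$ edges, so Lemma \ref{lm:balance} shows that $\sum_{x\in C}F(x)=|C|$. Therefore
\[
\mu_\cL(\{\lambda\})+\EE\big[r_o\one_{(o\in S)}\big]+\frac12\,\EE\big[\deg_S(o)\one_{(o\in S)}\big]=\PP(o\in S),
\]
and the three terms on the left, being non-negative, are finite. Finally, by Lemma \ref{lm:boundary}, the transport that defines $r$ is non-negative, and each vertex of $\partial S$ sends exactly $1$. Hence
\begin{equation}\label{eq:received}
\EE\big[r_o\one_{(o\in S)}\big]=\PP(o\in\partial S),
\end{equation}
and \eqref{eq:main} follows.\qed

\subsection{Proof of Theorem \ref{th:anchored}}\label{sec:anchored}

Let $\lambda$ be an atom of $\mu_\cL$, and set $U:=S\cup\partial S$. We first bound the degrees in $U$, following \cite[Lemma 11]{Salez}. The original proof then extracts bi-infinite paths from $U$ by means of a result of \cite{BSV}. We use instead the stationarity of the non-backtracking walk, as is done for finite graphs in \cite{AHL}.

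\paragraph{Degrees in $U$.}
Let $\kappa:=\EE[\one_{(o\in S)}/|C(o)|]>0$. Every component has $\lambda$ as an eigenvalue, so $\PP(o\in S)\ge\tau(\lambda)\kappa$. Using \eqref{eq:average} with $F=\alpha+r$, together with \eqref{eq:received}, and then with $F=\deg_S$, we get
\[
\PP(o\in\partial S)\le\kappa,\qquad \EE\big[(\deg_S(o)-2)\one_{(o\in S)}\big]=-2\kappa.
\]
Moreover, $\EE[\deg_{\partial S}(o)\one_{(o\in S)}]=\EE[\deg_S(o)\one_{(o\in\partial S)}]\le\Delta\kappa$ by mass transport. Consequently,
\begin{equation}\label{eq:excess}
\EE\big[(\deg(o)-2)\one_{(o\in U)}\big]\le-2\kappa+\Delta\kappa+(\Delta-2)\kappa=2(\Delta-2)\kappa.
\end{equation}
Put $d(x):=\deg_U(x)\one_{(x\in U)}$. We claim that $d\ge2$ on $U$. On $S$ we have $d=\deg$. If $y\in\partial S$, some $f\in\cE$ is non-zero at a neighbor of $y$. Since $\sum_{x\in\partial y}f(x)=\lambda f(y)=0$, it is non-zero at a second one.

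\paragraph{A long path in $U$.}
On $\{o\in U\}$, let $(X_k)_{k\ge0}$ be the walk started at $o$ that moves at each step to a uniform neighbor in $U$ other than its previous position. Let $p_k(x,z)$ be the probability that this walk, started at $x$, is at $z$ at time $k\ge1$. If the geodesic from $x$ to $z$ has length $k$ and lies in $U$, then $d(x)p_k(x,z)$ is the product of $1/(d(v)-1)$ over its interior vertices $v$. Otherwise it is $0$. This expression is symmetric in $x$ and $z$. Sending mass $d(x)p_k(x,z)(\deg(z)-2)$ from $x$ to $z$ therefore yields
\[
\EE\big[d(o)(\deg(X_k)-2)\big]=\EE\big[d(o)(\deg(o)-2)\big]\le2\Delta(\Delta-2)\kappa,
\]
by \eqref{eq:excess}. The same bound holds for $k=0$. Since $T$ is a tree, $\{X_0,\dots,X_{n-1}\}$ is a path with $n$ vertices, and its boundary has size $2+\sum_{k<n}(\deg(X_k)-2)$. The lower limit of this size divided by $n$ is at least $\mathfrak i^\star(T,o)\ge\iota$. Fatou's lemma now gives
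\[
\iota\,\EE[d(o)]\le2\Delta(\Delta-2)\kappa.
\]
Since $\EE[d(o)]\ge2\PP(o\in S)\ge2\tau(\lambda)\kappa$, the theorem follows.\qed

\end{document}
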